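\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}

\def \FF  {{\cal F}}
\def \GG  {{\cal G}}
\def \LL  {{\cal L}}
\def \MM  {{\cal M}}
\def \EEE {\mathbb{E}}
\def \PPP {\mathbb{P}}
\def \QQQ {\mathbb{Q}}
\def \RRR {\mathbb{R}}
\def \TTT {\mathbb{T}}
\def \ZZZ {\mathbb{Z}}

\title{Scaling limits of translation-invariant continuous-time quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A translation-invariant continuous-time quantum walk is known to have a limit distribution on the length scale $t$ if its dispersion relation is differentiable almost everywhere. We treat arbitrary measurable dispersion relations on $\ZZZ^d$ and arbitrary regularly varying length scales of index $\gamma>0$. We give a necessary and sufficient condition for convergence and determine all the limits. They are the mixtures, over quasi-momentum, of laws with characteristic function $\EEE e^{iY(\omega)}$, where $Y$ is a $1/\gamma$-self-similar random field with stationary increments. Every such mixture comes from a H\"older continuous dispersion relation. For $\gamma\ne1$ every nontrivial limit is heavy-tailed, and we find the sharp tail exponent. A nondegenerate limit of finite variance forces the scale to be $t$ times a slowly varying function, so none of these walks obeys the diffusive central limit theorem.
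\end{abstract}

Gottlieb \cite{Gottlieb}, extending a theorem of Konno \cite{Konno} by the Fourier method of \cite{GJS}, showed that a translation-invariant continuous-time quantum walk on $\ZZZ$ converges on the length scale $t$, provided that its dispersion relation is differentiable almost everywhere. Here we remove the proviso, and we allow other dimensions and other length scales. Theorem~\ref{criterion} says exactly when a limit exists. Theorem~\ref{main}, our main result, classifies the limits, and two further theorems describe what the classification allows and forbids. One consequence is that a nearly sharp quasi-momentum does not imply a nearly sharp velocity: any prescribed law is the limiting velocity distribution of a suitable walk for \emph{all} initial states at once.

The walks are defined as follows. Let $m$ be normalized Lebesgue measure on $\TTT^d=\RRR^d/(2\pi\ZZZ)^d$, and let $\FF:L^2(m)\to\ell^2(\ZZZ^d)$ be the Fourier transform, with inverse $(\FF^*\psi)(\theta)=\sum_n\psi(n)e^{in\cdot\theta}$. A self-adjoint operator that commutes with translations has the form $A=\FF\MM[a]\FF^*$, where $\MM[a]$ is multiplication by a real Borel function $a$ on $\TTT^d$. We call $a$ the dispersion relation, or \emph{symbol}. An initial state is a unit vector $\psi\in\ell^2(\ZZZ^d)$. The position $X_t$ at time $t$ and the quasi-momentum have the laws
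\[
 \PPP(X_t=n)=\big|(e^{-itA}\psi)(n)\big|^2,\qquad m_\psi(d\theta)=\big|(\FF^*\psi)(\theta)\big|^2\,m(d\theta).
\]

For the nearest-neighbor walk on $\ZZZ$ started at the origin, Konno proved that $X_t/t$ converges to an arcsine law. Gottlieb's theorem states that if $d=1$ and $a'$ exists almost everywhere, then the law of $X_t/t$ converges weakly to
\begin{equation}\label{old}
 \int \delta_{-a'(\theta)}\;m_\psi(d\theta).
\end{equation}
The versions for several dimensions and several bands \cite{GJS,Sako,BdMS} also obtain the limit from derivatives of band functions. Long-range hopping, however, readily produces symbols that have no derivative. Such models appear in \cite{CN}, and they have recently been studied by Kerner, Post, Sabri and T\"aufer \cite{KPST} and by Leclerc, Sabri and Sahlsten \cite{LSS}. Those works address spectral type, dispersive decay, and the second moment of $X_t$, which can be infinite for all $t\neq0$. We know of no earlier weak limit theorem for such walks.

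Fix a length scale $b(t)$ that is regularly varying with index $\gamma>0$, meaning that $b$ is positive and measurable and $b(st)/b(t)\to s^\gamma$ as $t\to\infty$ for every $s>0$. After passing to an asymptotically equivalent function, we may assume that $b$ is an increasing homeomorphism of $(0,\infty)$. Put $H=1/\gamma$ and define $w$ by
\[
 w\big(1/b(t)\big)=1/t .
\]
Then $w(ch)/w(h)\to c^H$ as $h\downarrow0$, locally uniformly in $c>0$. These facts can be found in \cite[Chapter 1]{BGT}. If $b(t)=t^\gamma$, then $w(h)=h^H$. In place of the derivative of $a$ we use its increments
\[
 D_\eta(\theta)=a(\theta)-a(\theta+\eta),\qquad \eta\in\RRR^d .
\]
We write $\widehat\nu(\omega)=\int e^{i\omega\cdot x}\nu(dx)$.

Gottlieb's theorem is the case of the following criterion in which $d=1$, $b(t)=t$, and $D_h/h$ converges almost everywhere.

\begin{theorem}\label{criterion}
Let $a$ be any symbol and $\psi$ any initial state. For each $\omega\in\RRR^d$, the variable $\omega\cdot X_t/b(t)$ converges in law as $t\to\infty$ if and only if $D_{h\omega}/w(h)$, regarded as a random variable on $(\TTT^d,m_\psi)$, converges in law as $h\downarrow0$.

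Thus $X_t/b(t)$ has a limit law $\nu$ if and only if $D_{h\omega}/w(h)$ has a limit in law $V_\omega$ for every $\omega\in\RRR^d$, or equivalently for every $\omega\in\QQQ^d$. In that case
\begin{equation}\label{dual}
 \widehat\nu(s^\gamma\omega)=\EEE e^{isV_\omega}\qquad(s\ge0).
\end{equation}
\end{theorem}

\noindent{\bf Proof:}\quad
We start from the Fourier computation of \cite{Gottlieb}. Let $f=\FF^*\psi$. Multiplication by $e^{i\eta\cdot n}$ on $\ell^2(\ZZZ^d)$ corresponds to translation by $\eta$ on $L^2(m)$, so
\[
 \EEE e^{i\eta\cdot X_t}=\int e^{itD_\eta(\theta)}\,\overline{f(\theta)}\,f(\theta+\eta)\,m(d\theta).
\]
Consequently
\begin{equation}\label{key}
 \sup_t\Big|\EEE e^{i\eta\cdot X_t}-\int e^{itD_\eta}\,dm_\psi\Big|\ \le\ \|f(\cdot+\eta)-f\|_2\ \longrightarrow\ 0\qquad(\eta\to0).
\end{equation}
Let $\Phi_t$ and $\chi_h$ be the characteristic functions of $\omega\cdot X_t/b(t)$ and $D_{h\omega}/w(h)$. By (\ref{key}), $\Phi_t(r)-\chi_h(s)\to0$ whenever $h\downarrow0$ and
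\[
 r=h\,b(t),\qquad s=t\,w(h).
\]
If $r>0$ is fixed and $t\to\infty$, then $s=w(r/b(t))/w(1/b(t))\to r^H$. If $s>0$ is fixed and $h\downarrow0$, then $t\to\infty$ and $r=b(s/w(h))/b(1/w(h))\to s^\gamma$.

Under convergence in law, characteristic functions converge locally uniformly. Hence $\chi_h\to\chi$ implies $\Phi_t(r)\to\chi(r^H)$, and $\Phi_t\to\Phi$ implies $\chi_h(s)\to\Phi(s^\gamma)$. Negative arguments are handled by complex conjugation. Both limits are continuous at $0$, so L\'evy's continuity theorem gives the first assertion and (\ref{dual}). Finally, if $\omega\cdot X_t/b(t)$ converges for all rational $\omega$, then $X_t/b(t)$ is tight and has only one limit point.
\hfill$\square$

\medskip
The criterion identifies the exact range of formula (\ref{old}). Let $v:\TTT^d\to\RRR^d$ be measurable. Then $X_t/t$ converges to $\int\delta_{v(\theta)}m_\psi(d\theta)$ for every $\psi$ if and only if $D_{h\omega}/h\to\omega\cdot v$ \emph{in measure} for every $\omega$. Sufficiency is clear. For necessity, (\ref{key}) with $t=s/h$ shows that $e^{isD_{h\omega}/h}\to e^{is\omega\cdot v}$ weakly in $L^2(m)$ for each $s>0$. All these functions have modulus one, so the convergence is strong, and this gives convergence in measure.

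Here are two examples with $d=1$ to which (\ref{old}) does not apply. First let $\lambda\ge2$ be an integer and $a(\theta)=2\sum_{k\ge0}\lambda^{-k}\cos(\lambda^k\theta)$. This is the critical Weierstrass crystal of \cite{LSS}. Taylor's formula gives
\[
 D_h(\theta)/h=2\sum_{\lambda^k\le1/h}\sin(\lambda^k\theta)+O(1)
\]
uniformly in $\theta$. By the theorem of Salem and Zygmund \cite{SZ}, $(2/N)^{1/2}\sum_{k<N}\sin(\lambda^k\theta)$ is asymptotically standard normal on every set of positive measure, and hence under every $m_\psi$. Therefore $X_t/(t\sqrt{2\log_\lambda t})$ converges to the standard normal law for every initial state.

Next let $a$ on $[0,2\pi)$ be a sample path of a symmetric $\gamma$-stable L\'evy process, $0<\gamma\le2$. By the theorems of Wschebor and Aza\"{\i}s \cite{Wschebor,AW}, almost surely the law of $D_h/h^{1/\gamma}$ on every interval converges to the law of the process at time $1$. By (\ref{dual}), $X_t/t^\gamma$ converges to a Cauchy law for every initial state.

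To describe all possible limits, call a real random field $(Y(x))_{x\in\RRR^d}$ \emph{$H$-sssi} (self-similar with stationary increments) if, in the sense of finite-dimensional distributions,
\[
 Y(c\,\cdot)\stackrel{d}{=}c^HY(\cdot),\qquad Y(\cdot+y)-Y(y)\stackrel{d}{=}Y(\cdot)\qquad(c>0,\ y\in\RRR^d).
\]
Let $e_1,\dots,e_d$ be the coordinate vectors. Splitting an increment into $d$ increments parallel to the axes gives
\begin{equation}\label{modulus}
 \PPP\big(|Y(x+y)-Y(x)|>dM|y|^H\big)\le\sum_{j=1}^d\PPP\big(|Y(e_j)|>M\big).
\end{equation}
So $Y$ is continuous in probability, and we always take a measurable version. The function $\omega\mapsto\EEE e^{iY(\omega)}$ is continuous. It is also positive definite, because $\EEE e^{iY(\omega-\omega')}=\EEE\, e^{iY(\omega)}\overline{e^{iY(\omega')}}$. By Bochner's theorem it is the characteristic function of a probability law $\nu_Y$ on $\RRR^d$, and self-similarity gives
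\begin{equation}\label{marginal}
 \widehat{\nu_Y}(s^\gamma\omega)=\EEE e^{isY(\omega)}\qquad(s\ge0).
\end{equation}
Define
\[
 \LL_\gamma=\{\nu_Y:\ Y\mbox{ is $1/\gamma$-sssi}\}.
\]

\begin{theorem}\label{main}
Let $b$ be regularly varying with index $\gamma>0$.

{\rm(i)} If $X_t/b(t)$ converges in law for some symbol and some initial state, then the limit belongs to $\LL_\gamma$.

{\rm(ii)} If, for a given symbol, $X_t/b(t)$ converges in law for every initial state, then there is a measurable family $(\nu_\theta)_{\theta\in\TTT^d}$ in $\LL_\gamma$ such that the limit for each $\psi$ is
\begin{equation}\label{new}
 \int\nu_\theta\;m_\psi(d\theta).
\end{equation}

{\rm(iii)} Conversely, let $(\nu_\theta)$ be any measurable family in $\LL_\gamma$, and let $0<\beta<\min(1,1/\gamma)$. There is a symbol, H\"older continuous of order $\beta$, for which $X_t/b(t)$ converges in law to {\rm(\ref{new})} for every $\psi$.
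\end{theorem}

The threshold for $\beta$ cannot be raised. A symbol that is H\"older of order greater than $1/\gamma$ has $D_{h\omega}/w(h)\to0$, and a Lipschitz symbol is differentiable almost everywhere and so has a limit of the form (\ref{old}) on the scale $t$. If $d=1$ and $\gamma<2$, we may take $\beta>1/2$, and the hopping amplitudes are then absolutely summable by Bernstein's theorem.

Part (i) follows the principle, due to Lamperti \cite{Lamperti} and developed for tangent fields by Falconer \cite{Falconer}, that scaling limits are self-similar. Part (iii) is a converse to theorems of Wschebor's type. It has analogues for the scenery flow of a measure \cite{KSS}, where different models are also spliced together across scales, and for sums of stationary sequences \cite{AaW}. We do not use those results.

\medskip
\noindent{\bf Proof:}\quad
We begin with three observations.

(A) Let $Y_n$ be random fields such that $(Y_n(x))_n$ is tight for each $x$. Then all their finite-dimensional distributions converge, along one subnet, to those of a real random field. This follows from the compactness of the set of Radon probability measures on $[-\infty,\infty]^{\RRR^d}$.

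(B) The set $\LL_\gamma$ is convex, since a mixture of $H$-sssi fields is $H$-sssi. It is also weakly closed. Indeed, if $\nu_{Y_n}\to\nu$, then each $Y_n(x)$ converges in law by (\ref{marginal}), and the field $Y$ given by (A) is $H$-sssi with $\nu_Y=\nu$. By the law of large numbers, $\LL_\gamma$ therefore contains the average of any measurable family of its members.

(C) A dyadic cube of \emph{level} $j$ in $[0,2\pi]^d$ has side $\ell_j=2\pi2^{-j}$. For a dyadic cube $J$, let $\psi_J$ be the state with $\FF^*\psi_J=m(J)^{-1/2}1_J$. If the limit (\ref{new}) holds for all the states $\psi_J$, then it holds for every state. To see this, note that by (\ref{key}) the relation
\[
 \int e^{itD_{\omega/b(t)}}\,g\,dm\ \longrightarrow\ \int\widehat{\nu_\theta}(\omega)\,g(\theta)\,m(d\theta)
\]
holds for $g=1_J$. By density it holds for all $g\in L^1(m)$. Now take $g=|\FF^*\psi|^2$ and use (\ref{key}) again.

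\medskip
\noindent\emph{Proof of {\rm(i)}.}
Let $\theta$ have law $m_\psi$, and let $h_n$ be independent of $\theta$ with $\log h_n$ uniform on $[-2n,-n]$. Put
\[
 Y_n(x)=D_{h_nx}(\theta)/w(h_n).
\]
By Theorem~\ref{criterion}, $Y_n(x)\to V_x$ in law. Let $Y$ be a limit field as in (A). We have
\[
 Y_n(x+y)-Y_n(y)=\frac{D_{h_nx}(\theta+h_ny)}{w(h_n)},\qquad
 Y_n(cx)=\frac{w(ch_n)}{w(h_n)}\cdot\frac{D_{ch_nx}(\theta)}{w(ch_n)} .
\]
The laws of $(\theta+h_ny,h_n)$ and of $(\theta,ch_n)$ both differ from the law of $(\theta,h_n)$ by $o(1)$ in total variation, and $w(ch_n)/w(h_n)\to c^H$. Hence $Y$ is $H$-sssi. By (\ref{dual}), the limit of $X_t/b(t)$ is $\nu_Y$.

\medskip
\noindent\emph{Proof of {\rm(ii)}.}
Let $\nu_J\in\LL_\gamma$ be the limit for the state $\psi_J$. By (\ref{key}),
\[
 m(J)\,\widehat{\nu_J}(\omega)=\lim_{t\to\infty}\int_Je^{itD_{\omega/b(t)}}\,dm,
\]
so $m(J)\nu_J$ is additive under subdivision of $J$. The measures $\sum_J m|_J\otimes\nu_J$, summed over the cubes of level $j$, thus have marginals that do not depend on $j$, and they form a tight sequence. Disintegrate a limit point as $m(d\theta)\nu_\theta(dx)$. Then each $\nu_J$ is the average of $\nu_\theta$ over $J$. By martingale convergence, for almost every $\theta$ we have $\nu_J\to\nu_\theta$ weakly as $J$ shrinks to $\theta$. So $\nu_\theta\in\LL_\gamma$ by (B), after a change on a null set, and (C) finishes the proof.

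\medskip
\noindent\emph{Proof of {\rm(iii)}.}
For each dyadic cube $I$, let $\nu_I$ be the average of $\nu_\theta$ over $I$. By (B) we can choose an $H$-sssi field $Y_I$ with $\nu_{Y_I}=\nu_I$. We shall build a random symbol out of layers, each of which imitates these fields over a long range of scales. The scales at which one layer takes over from the next are staggered, so that at any given scale only a small fraction of $\TTT^d$ is in transition.

\smallskip
\emph{Step 1: construction.}
Let $K\subset[0,1]$ be the Cantor set made of two copies of itself scaled by $2^{-1/\beta}$, and let $\kappa$ be its Cantor function. Then $\kappa$ is $\beta$-H\"older and locally constant off $K$, and the $r$-neighborhood of $K$ in $[0,1]$ has length $O(r^{1-\beta})$.

To \emph{interpolate} values given at the vertices of a cube, we rescale the cube to $[0,1]^d$ and compose the multilinear interpolant with $\kappa$ in each coordinate. The values of the interpolant are convex combinations of the vertex values, and its restriction to a face depends only on the vertices of that face. Let $E_j$ be the set of $\theta$ for which some coordinate of $\theta/\ell_j$ lies in $K+\ZZZ$. This set contains the boundaries of the cubes of level $j$, and an interpolant on such a cube is locally constant off $E_j$. Moreover,
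\begin{equation}\label{cantor}
 m\{\theta:\ {\rm dist}(\theta,E_j)\le r\}\le C(r/\ell_j)^{1-\beta}.
\end{equation}

Choose integers $0=n_0<n_1<\cdots$ whose gaps $n_{k+1}-n_k$ are nondecreasing and tend to infinity, but so slowly that $n_{k+1}/n_k\to1$ and
\begin{equation}\label{slow}
 \sup\Big\{\Big|\frac{w(L)(h/L)^H}{w(h)}-1\Big|\ :\ \ell_{n_{k+1}}\le h\le L\le\ell_{n_{k-1}}\Big\}\ \longrightarrow\ 0 .
\end{equation}
This is possible because $w(ch)/w(h)\to c^H$ locally uniformly in $c$.

We define random cubes called \emph{blocks}. The only block of generation $0$ is $[0,2\pi]^d$. Each block $I$ of generation $k$ draws three objects, independently of one another and of all other draws:
\begin{itemize}
\item a level, uniform on $\{n_{k+1},\dots,n_{k+2}-1\}$;
\item a number $U_I$, uniform on $[0,1]$;
\item a copy of the field $Y_I$.
\end{itemize}
The cubes of the chosen level inside $I$ are its \emph{children}, and they are blocks of generation $k+1$.

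For a block $I=\theta_I+[0,L]^d$, define $g_I$ at the vertices $\theta$ of its children by
\[
 g_I(\theta)=\left\{\begin{array}{ll} w(L)\,\big\{U_I-Y_I\big((\theta-\theta_I)/L\big)\big\} & \mbox{if }\theta\notin\partial I,\\[2pt] 0 & \mbox{if }\theta\in\partial I,\end{array}\right.
\]
where the inner braces denote the fractional part. Interpolate on each child, and put $g_I=0$ outside $I$. Then $g_I$ is continuous on $\TTT^d$ and $0\le g_I\le w(L)$. The symbol is
\[
 a=\sum_I g_I ,
\]
summed over all blocks. The sum over generation $k$ has $\beta$-H\"older norm at most
\[
 C\,w(\ell_{n_k})\,\ell_{n_{k+2}}^{-\beta}=2^{-(H-\beta+o(1))n_k}.
\]
These bounds are summable, so every realization of $a$ is $\beta$-H\"older.

\smallskip
\emph{Step 2: the increment at a random point.}
Fix a dyadic cube $J$ and $\omega\in\QQQ^d$. Let $\theta$ be uniform on $J$ and independent of the construction. For small $h$, define $k$ by $\ell_{n_{k+1}}<h\le\ell_{n_k}$, and let $\GG_h$ be the $\sigma$-field generated by the draws of the blocks of generations at most $k-3$. We claim that
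\begin{equation}\label{claim}
 D_{h\omega}(\theta)/w(h)=V+o_P(1)\qquad(h\downarrow0),
\end{equation}
where $V$ has the law of $Y_J(\omega)$ given $\GG_h$. Throughout this step, probabilities are conditional on $\GG_h$, and all bounds on them are nonrandom.

Let $L_i$ be the side of the block of generation $i$ that contains $\theta$. Then $L_{k-1}$, $L_k$, $L_{k+1}$ are independent of $\theta$ and $\GG_h$, their levels are uniform on their respective ranges, and $L_{k-1}>h>L_{k+1}$. Let $I$ be the smallest block containing $\theta$ whose side $L$ is at least $h$, and let $L'<h$ be the side of its children. The pair $(L,L')$ is either $(L_{k-1},L_k)$ or $(L_k,L_{k+1})$. For fixed $M>1$,
\[
 \PPP\big(L\le Mh\ \mbox{ or }\ L'\ge h/M\big)\le\frac{3(2\log_2M+1)}{n_k-n_{k-1}}\ \longrightarrow\ 0 .
\]
So, with $u=h/L$ and $u'=L'/L$, both $u$ and $u'/u$ tend to $0$ in probability. We estimate separately the contributions of the ancestors of $I$, of its descendants, and of $I$ itself.

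Let $S$ be the segment from $\theta$ to $\theta+h\omega$. Summing (\ref{cantor}) shows that, given $L$, the probability that $S$ meets some $E_j$ with $\ell_j\ge L$ is $O(u^{1-\beta})$. Outside this event, $S$ lies in the interior of $I$, the function $g_P$ is constant on $S$ for every ancestor $P$ of $I$, and blocks that are neither ancestors nor descendants of $I$, nor $I$ itself, contribute nothing on $S$.

At any point, the descendants of $I$ contribute at most $\sum_{\ell_j\le L'}w(\ell_j)\le Cw(L')$ in total. This is $o_P(w(h))$, because $L'/h\to0$ in probability.

It remains to treat $g_I$. Put $x=(\theta-\theta_I)/L$ and
\[
 V=u^{-H}\big(Y_I(x+u\omega)-Y_I(x)\big).
\]
Given $(\theta,L,L')$, the variable $V$ has the law of $Y_I(\omega)$. Given only $(L,L')$, and for small $h$, the cube $I$ is uniform among the dyadic cubes of side $L$ in $J$, and the average of $\nu_I$ over these cubes is $\nu_J$. By (\ref{marginal}), $V$ has the law of $Y_J(\omega)$. In the same way $Y_I(e_j)$ has the law of $Y_J(e_j)$.

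Since $x$ is uniform on $[0,1]^d$ and $u'<u\to0$, with probability tending to one the children of $I$ that contain $\theta$ and $\theta+h\omega$ do not touch $\partial I$. Let $z$ and $\tilde z$ range over the vertices of these two children, rescaled as $x$ was. Applying (\ref{modulus}) given $(\theta,L,L')$ and then averaging over $\theta$, we get
\[
 Y_I(z)-Y_I(x)=O_P\big((u')^H\big),\qquad Y_I(\tilde z)-Y_I(x)=u^HV+O_P\big((u')^H\big).
\]
All these differences are $o_P(1)$. The number $c=\{U_I-Y_I(x)\}$ is uniform on $[0,1]$ and independent of them. Hence, with probability tending to one,
\[
 \{U_I-Y_I(y)\}=c-\big(Y_I(y)-Y_I(x)\big)
\]
at all the vertices $y=z,\tilde z$. Interpolation takes convex combinations of vertex values, so
\[
 g_I(\theta)-g_I(\theta+h\omega)=w(L)\,u^H\big(V+o_P(1)\big).
\]
By (\ref{slow}), $w(L)u^H/w(h)\to1$. This proves (\ref{claim}).

\smallskip
\emph{Step 3: selection of one symbol.}
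For a bounded Lipschitz function $\varphi:\RRR\to\RRR$, put
\[
 Z_h=\frac1{m(J)}\int_J\varphi\big(D_{h\omega}/w(h)\big)\,dm .
\]
By (\ref{claim}), $\EEE[Z_h\,|\,\GG_h]\to\EEE\varphi(Y_J(\omega))$ uniformly.

The $\sigma$-field $\GG_h$ determines the blocks $B$ of generation $k-2$. Given $\GG_h$, the variable $Z_h$ is a function of independent inputs, one for each $B$, consisting of the draws of $B$ and its descendants. Changing the input of $B$ changes $a$ only on $B$. It therefore changes $Z_h$ by at most $c_B=4\|\varphi\|_\infty m(B)/m(J)$. For small $h$,
\[
 \sum_Bm(B)^2\le\max_Bm(B)\le2^{-n_{k-2}}\le h^{1/2}.
\]
The bounded differences inequality \cite{McDiarmid} now gives, for some $c>0$,
\[
 \PPP\big(|Z_h-\EEE[Z_h\,|\,\GG_h]|>\varepsilon\ \big|\ \GG_h\big)\le2\exp\Big(-2\varepsilon^2\Big/\sum_Bc_B^2\Big)\le2e^{-c\varepsilon^2h^{-1/2}} .
\]

Choose $p>0$ with $\beta(1+1/p)>H$, and let $h_i=i^{-p}$. By the Borel--Cantelli lemma, $Z_{h_i}\to\EEE\varphi(Y_J(\omega))$ almost surely. Fix a realization for which this holds for all dyadic $J$, all $\omega\in\QQQ^d$, and all $\varphi$ in a countable convergence-determining family. For $h_{i+1}\le h\le h_i$ we have $w(h)/w(h_i)\to1$ and, by H\"older continuity,
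\[
 \|D_{h\omega}-D_{h_i\omega}\|_\infty\le C\,h_i^{\beta(1+1/p)}=o\big(w(h_i)\big).
\]
Hence $D_{h\omega}/w(h)\to Y_J(\omega)$ in law under $m_{\psi_J}$ as $h\downarrow0$, for every rational $\omega$. By Theorem~\ref{criterion} and (\ref{marginal}), $X_t/b(t)$ converges to $\nu_J$ for the initial state $\psi_J$. Observation (C) extends this to all states.
\hfill$\square$

\medskip
We next ask how large $\LL_\gamma$ is. The answer changes abruptly at $\gamma=1$. Let
\[
 \alpha(\gamma)=1\quad\mbox{for }\gamma<1,\qquad\quad\alpha(\gamma)=2/\gamma\quad\mbox{for }\gamma\ge1 .
\]
The case $\gamma<1$ of the proof below uses a subadditivity argument of the kind familiar from the study of the marginals of sssi processes, begun by O'Brien and Vervaat \cite{OV}.

\begin{theorem}\label{tails}
{\rm(i)} Every probability law on $\RRR^d$ belongs to $\LL_1$.

{\rm(ii)} If $\gamma\ne1$ and $\nu\in\LL_\gamma$ is not $\delta_0$, then there is $c>0$ such that
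\[
 \nu\{|x|>r\}\ge c\,r^{-\alpha(\gamma)}\qquad\mbox{for all }r\ge1 .
\]

{\rm(iii)} For $0<\alpha\le2$, the stable law with characteristic function $e^{-|\omega|^\alpha}$ belongs to $\LL_\gamma$ if and only if $\alpha\le\alpha(\gamma)$. In particular, the exponent in {\rm(ii)} is sharp.
\end{theorem}

\noindent{\bf Proof:}\quad
For (i), take $Y(x)=x\cdot Z$, where $Z$ has the given law.

For (ii), restrict $Y$ to a line on which the projection of $\nu=\nu_Y$ is not $\delta_0$. This reduces the problem to $d=1$. Let $X$ have law $\nu$, let $V=Y(1)$, and put
\[
 p(r)=\EEE\min(1,X^2/r^2),\qquad q(r)=\EEE\min(1,V^2/r^2).
\]
For each fixed $\sigma>0$, the integral $\int_0^1(1-\cos(y\omega^\sigma))\,d\omega$ is comparable to $\min(1,y^2)$ for $y\in\RRR$. Indeed, it is continuous, positive for $y\neq0$, quadratic at $0$, and tends to $1$ at infinity. Since $\EEE\cos(\omega X/r)=\EEE\cos(\omega^HV/r^H)$ for $\omega\ge0$, integration over $\omega\in[0,1]$ shows that $p(r)$ and $q(r^H)$ are comparable, uniformly in $r>0$.

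We claim that, with $c>0$ depending only on $\gamma$,
\begin{equation}\label{decay}
 q(n^Hr)\ge c\,n^{-\alpha(\gamma)}q(r)\qquad(r>0,\ n=1,2,\dots).
\end{equation}
For $\gamma>1$ this is immediate from the definition of $q$. For $\gamma<1$, put $\rho(r)=\EEE\min(1,|V|/r)$. The variable $Y(n)$ has the law of $n^HV$ and is a sum of $n$ increments, each with the law of $V$. Therefore $\rho(r)\le n\rho(n^Hr)$. Taking $n=2$ gives
\[
 \tfrac12\rho(r)\le\rho(2^Hr)\le2^{-H}\rho(r)+\PPP(|V|>r).
\]
It follows that $(\frac12-2^{-H})\rho\le q\le\rho$. Since $H>1$, the functions $q$ and $\rho$ are comparable, and (\ref{decay}) follows.

With a new constant $c$, we now have
\[
 c\,n^{-\alpha(\gamma)}p(r)\ \le\ p(nr)\ \le\ n^{-2}p(r)+\PPP(|X|>r).
\]
As $\alpha(\gamma)<2$, we can fix $n$ with $cn^{-\alpha(\gamma)}\ge2n^{-2}$. Then
\[
 \PPP(|X|>r)\ge n^{-2}p(r)\ge n^{-2}p(\lceil r\rceil)\ge c\,n^{-2}p(1)\,\lceil r\rceil^{-\alpha(\gamma)},
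\]
and $p(1)>0$. This proves (ii).

The stable law in (iii) has tail $O(r^{-\alpha})$, so the condition $\alpha\le\alpha(\gamma)$ is necessary by (ii); it is automatic when $\gamma=1$. For sufficiency we use two standard sssi fields \cite[Chapter 8]{ST}, multiplied by an independent variable $S_\sigma>0$ with $\EEE e^{-yS_\sigma}=e^{-y^\sigma}$, $0<\sigma\le1$. If $\gamma\ge1$, let $B$ be the fractional Brownian field with $\EEE B(x)^2=2|x|^{2H}$, and take $Y=S_{\alpha\gamma/2}^{1/2}B$. If $\gamma<1$, let $\Lambda$ be the L\'evy--Chentsov field, which is $H$-sssi with $\EEE e^{is\Lambda(x)}=e^{-|s|^\gamma|x|}$, and take $Y=S_\alpha^{1/\gamma}\Lambda$. In both cases $\EEE e^{iY(\omega)}=e^{-|\omega|^\alpha}$.
\hfill$\square$

\medskip
So far we have assumed that the scale is regularly varying. For limits of finite variance, this assumption is a conclusion, even if an arbitrary centering is allowed.

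\begin{theorem}\label{rigid}
Let $b(t)\to\infty$ be any positive nondecreasing function, and let $c(t)\in\RRR^d$ be arbitrary. Suppose that, for some symbol and some initial state, $(X_t-c(t))/b(t)$ converges to a law $\nu$ that has finite second moments and is not a point mass. Then $b$ is regularly varying with index $1$.
\end{theorem}

\noindent{\bf Proof:}\quad
Choose $\omega$ such that $\omega\cdot x$ has variance $\sigma^2>0$ under $\nu$. The function $\Phi(r)=|\widehat\nu(r\omega)|^2$ is $C^2$, and $\Phi(r)=1-\sigma^2r^2+o(r^2)$. The functions $\Phi_t(r)=|\EEE e^{ir\omega\cdot X_t/b(t)}|^2$ converge to $\Phi$ locally uniformly.

Let $\theta,\theta'$ be independent with law $m_\psi$, and put
\[
 z_t(r)=\exp\big(it\,[D_\eta(\theta)-D_\eta(\theta')]\big),\qquad\eta=r\omega/b(t).
\]
Fix an integer $k\ge1$ and let $\tau_t=b(kt)/b(t)$. By (\ref{key}), uniformly for bounded $r$,
\begin{equation}\label{powers}
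 \EEE z_t(r)=\Phi_t(r)+o(1),\qquad\EEE z_t(r)^k=\Phi_{kt}(\tau_tr)+o(1).
\end{equation}
Since $D_\eta(\theta)-D_{\eta'}(\theta)=D_{\eta-\eta'}(\theta+\eta')$, and small translations move $m_\psi$ little in total variation, we also have $\EEE z_t(r)\overline{z_t(r')}\to\Phi(r-r')$.

The ratio $\tau_t$ stays bounded as $t\to\infty$. Otherwise, choose $r_0$ with $\Phi(r_0)<1$, and put $r=r_0/\tau_t$ in (\ref{powers}) along a sequence on which $\tau_t\to\infty$. The inequality $1-{\rm Re}\,z^k\le k^2(1-{\rm Re}\,z)$, valid for $|z|=1$, then gives the contradiction $1-\Phi(r_0)\le0$.

Let $\tau$ be any limit point of $\tau_t$. By compactness, as in (A), there is a process $z(r)$ with values in the unit circle such that
\[
 z(0)=1,\qquad\EEE z(r)\overline{z(r')}=\Phi(r-r'),\qquad\EEE z(r)^k=\Phi(\tau r).
\]
Because $\Phi$ is $C^2$, the quotient $(z(r)-1)/r$ converges in $L^2$ as $r\to0$. Its limit $W$ satisfies $\EEE|W|^2=2\sigma^2$. Since $z(r)\to1$ in probability and $|z|=1$,
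\[
 \frac{z(r)^k-1}{r}=\frac{z(r)-1}{r}\,\big(1+z(r)+\dots+z(r)^{k-1}\big)\ \longrightarrow\ kW\quad\mbox{in }L^2 .
\]
The squared norm of the left side is $2(1-\Phi(\tau r))/r^2$, which tends to $2\sigma^2\tau^2$. Hence $\tau=k$.

We have shown that $b(st)/b(t)\to s$ for all positive integers $s$. The same follows for positive rational $s$, and then for all $s>0$ by monotonicity.
\hfill$\square$

\medskip
Together, Theorems \ref{main}, \ref{tails} and \ref{rigid} show that a nondegenerate law of finite variance is the limit of some translation-invariant walk on a nondecreasing scale $b(t)\to\infty$ if and only if $b(t)/t$ is slowly varying. For example, there is a walk with a Gaussian limit on the scale $t/\log t$, and a walk with a Cauchy limit on the scale $\sqrt t$, but no walk with a Gaussian limit on the scale $\sqrt t$.

Two matters are not settled here. For $\gamma\ne1$ we describe $\LL_\gamma$ in terms of sssi fields; by (\ref{marginal}), a more explicit description for $d=1$ would amount to a characterization of the marginals of sssi processes. Also, the hopping amplitudes constructed in Theorem~\ref{main}(iii) are complex in general, and we have not determined which limits occur for the nonnegative weights considered in \cite{KPST,LSS}.

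\begin{thebibliography}{XX}

\bibitem{Gottlieb} A.D. Gottlieb. Convergence of continuous-time quantum walks on the line. {\it Physical Review E} 72: 047102 (2005). {\it Manuscript: quant-ph/0409042}

\bibitem{Konno} N. Konno. Limit theorem for continuous-time quantum walk on the line. {\it Physical Review E} 72: 026113 (2005)

\bibitem{GJS} G. Grimmett, S. Janson, P.F. Scudo. Weak limits for quantum random walks. {\it Physical Review E} 69: 026119 (2004)

\bibitem{Sako} H. Sako. Convergence theorems on multi-dimensional homogeneous quantum walks. {\it Manuscript: arXiv:1903.09342} (2019)

\bibitem{BdMS} A. Boutet de Monvel and M. Sabri. Ballistic transport in periodic and random media. {\it Manuscript: arXiv:2202.00940} (2022)

\bibitem{CN} M.O. C\'aceres and M. Nizama. The quantum L\'evy walk. {\it Manuscript: arXiv:1112.3881} (2011)

\bibitem{KPST} J. Kerner, O. Post, M. Sabri, M. T\"aufer. The curious spectra and dynamics of non-locally finite crystals. {\it Manuscript: arXiv:2411.14965} (2024)

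\bibitem{LSS} G. Leclerc, M. Sabri, T. Sahlsten. Arbitrarily fast quantum dispersion in long-range crystals. {\it Manuscript: arXiv:2608.27326} (2026)

\bibitem{BGT} N.H. Bingham, C.M. Goldie, J.L. Teugels. {\it Regular Variation}. Cambridge University Press (1987)

\bibitem{SZ} R. Salem and A. Zygmund. On lacunary trigonometric series. {\it Proceedings of the National Academy of Sciences USA} 33: 333-338 (1947)

\bibitem{Wschebor} M. Wschebor. Sur les accroissements du processus de Wiener. {\it Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I} 315: 1293-1296 (1992)

\bibitem{AW} J.-M. Aza\"{\i}s and M. Wschebor. Almost sure oscillation of certain random processes. {\it Bernoulli} 2: 257-270 (1996)

\bibitem{Lamperti} J. Lamperti. Semi-stable stochastic processes. {\it Transactions of the American Mathematical Society} 104: 62-78 (1962)

\bibitem{Falconer} K.J. Falconer. Tangent fields and the local structure of random fields. {\it Journal of Theoretical Probability} 15: 731-750 (2002)

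\bibitem{KSS} A. K\"aenm\"aki, T. Sahlsten, P. Shmerkin. Structure of distributions generated by the scenery flow. {\it Manuscript: arXiv:1312.2567} (2013)

\bibitem{AaW} J. Aaronson and B. Weiss. Distributional limits of positive, ergodic stationary processes and infinite ergodic transformations. {\it Manuscript: arXiv:1604.03218} (2016)

\bibitem{McDiarmid} C. McDiarmid. On the method of bounded differences. In {\it Surveys in Combinatorics 1989}, Cambridge University Press: 148-188 (1989)

\bibitem{OV} G.L. O'Brien and W. Vervaat. Marginal distributions of self-similar processes with stationary increments. {\it Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 64: 129-138 (1983)

\bibitem{ST} G. Samorodnitsky and M.S. Taqqu. {\it Stable Non-Gaussian Random Processes}. Chapman \& Hall, New York (1994)

\end{thebibliography}
\end{document}
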